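\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\newcommand{\C}{\mathbb C}
\newcommand{\rk}{\operatorname{rank}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\Syz}{\operatorname{Syz}}
\newcommand{\spn}{\operatorname{span}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{conjecture}[lemma]{Conjecture}
\allowdisplaybreaks

\begin{document}

\title{Optimal gaps for the rank of Hermitian polynomials\\ and the SOS problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\|z\|_\star^2$ be a Hermitian form on $\C^n$ of any signature, with $m\geq2$ non-zero eigenvalues. Gao and Ng showed that the ranks of the Hermitian polynomials $A(z,\bar z)\|z\|_\star^2$ avoid certain gaps. We find the exact endpoints of these gaps. The ranks lie in the intervals $[km-\delta_k,km]$, where $\delta_k$ is explicit and depends only on $k$ and the Witt index of the non-degenerate part of the form. Both endpoints of every gap between these intervals are attained. No positivity or homogeneity is assumed, and the zero eigenvalues play no role.

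For the Euclidean norm, we also show that the least rank of a sum of squares $A\|z\|^2$ for which $A$ is not a sum of squares is $(\frac32+o(1))n^{5/3}$. Ebenfelt's weak SOS Conjecture, recently proved by Wang, Yue and Zhou, gives a lower bound of order $n^{3/2}$.
\end{abstract}

\section{Introduction}

Let $A(z,\bar z)$ be a Hermitian, i.e.\ real valued, polynomial on $\C^n$. It can be written as $\pm|f_1|^2\pm\cdots\pm|f_k|^2$ with linearly independent polynomials $f_i$ in $z$. The number $k$ is the \textit{rank} of $A$, and $A$ is a \textit{sum of squares (SOS)} if all the signs are positive. The behavior of the rank under multiplication by the Euclidean form $\|z\|^2$ is closely tied to the rigidity of proper holomorphic maps between balls. The first result of this kind is Huang's lemma~\cite{Hu}, which says that $A\|z\|^2$ has rank at least $n$ if $A\neq0$. Ebenfelt~\cite{Eb} reduced the Gap Conjecture of Huang-Ji-Yin~\cite{HJY} to the following refinement of the lemma.

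\begin{conjecture}[\cite{Eb}]\label{sos}
Let $n\geq2$ and define $\kappa$ by $\binom\kappa2<n\leq\binom{\kappa+1}2$. If $A\|z\|^2$ is a non-zero sum of squares of rank $R$, then either
$$R\geq\kappa n-\binom\kappa2-1,$$
or $kn-\binom k2\leq R\leq kn$ for some $k\in\{1,\ldots,\kappa-1\}$.
\end{conjecture}

The \textit{weak SOS Conjecture} asserts that the first alternative holds whenever $A$ is not a sum of squares. The case where $A$ is a sum of squares goes back to Grundmeier-Halfpap~\cite{GH}. Wang-Yue-Zhou~\cite{WYZ} have recently given a proof of the weak conjecture, and hence of Conjecture~\ref{sos}.

Gao-Ng~\cite{GN} posed the \textit{Generalized SOS problem}, in which positivity is dropped. It asks for the possible ranks $R$ of $A\|z\|^2_\star$, where $A$ is any Hermitian polynomial and $\|z\|_\star^2$ is any Hermitian form. Suppose the form has $m$ non-zero and $\tau=n-m$ zero eigenvalues. Their main theorem says that, for $A\neq0$,
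\begin{equation}\label{gn}
km-k(k-1)\leq R\leq km+2k(\tau+1)
\end{equation}
for some $k\leq k_1$, or else $R\geq(k_1+1)(m-k_1)$. Here $k_1$ is the largest $k$ with $m\geq k^2+(3+2\tau)k+2$. For $\tau=0$ and bihomogeneous $A$, they lowered the right endpoint to $km$. In the same special case, Gao~\cite{Ga} later proved that $km-k(k-1)\leq R\leq km$ if $A$ has rank $k<m$. The result of~\cite{WYZ} does not apply to this problem, since its conclusion fails without positivity: $(|z_1|^2-|z_2|^2)\|z\|^2$ has rank $2n-2$.

In this article we find the optimal form of (\ref{gn}). Our approach has two parts, neither of which uses Macaulay representations. First, by restricting the polarized product to a pair of hyperplanes, we prove that
\begin{equation}\label{mono}
\rk A\geq k\quad\Longrightarrow\quad R\geq k(m-k+1).
\end{equation}
This disposes of all multipliers of large rank. The case $k=1$ is Huang's lemma, and the case $k=2$ contains the theorem of Xiao~\cite{Xi} on equality in that lemma. Second, for $A$ of a given rank, we express $R$ through a Hermitian form on the linear syzygies of $f_1,\ldots,f_k$. We show that there can be many such syzygies only if many combinations of the $f_i$ are linear forms times a common factor. This reduces the problem to linear algebra.

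Let the form have $r$ positive and $s$ negative eigenvalues, and put $m=r+s$ and $\nu=\min(r,s)$. For $k\geq1$ define
$$
j_k=\min\big(\max(k-\nu,0),\lfloor k/2\rfloor\big),\qquad
\delta_k=k(k-1)-j_k(k-1-j_k).
$$
Since $j_{k+1}-j_k\in\{0,1\}$, one checks directly that
\begin{equation}\label{delta}
\binom k2+\Big\lfloor\frac{k^2}4\Big\rfloor\leq\delta_k\leq k(k-1),
\qquad k<\delta_{k+1}-\delta_k\leq2k.
\end{equation}
Our main result is the following.

\begin{theorem}\label{main}
Let $\|z\|^2_\star$ be a Hermitian form on $\C^n$ with $m\geq2$, and let $k_0$ be the largest integer $k\geq0$ such that $m\geq\delta_{k+1}+2$. Let $A\neq0$ be a Hermitian polynomial of rank $k$, and let $R$ be the rank of $A\|z\|_\star^2$. Then either $k>k_0$ and
$$R\geq(k_0+1)m-\delta_{k_0+1},$$
or $k\in\{1,\ldots,k_0\}$ and
$$km-\delta_k\leq R\leq km.$$
For every $k\in\{1,\ldots,k_0+1\}$, both values $km-\delta_k$ and $km$ are attained by bihomogeneous polynomials $A$ of rank $k$.
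\end{theorem}

Thus, for $1\leq k\leq k_0$, the integers strictly between $km$ and $(k+1)m-\delta_{k+1}$ form a non-empty gap which cannot be enlarged on either side. The left endpoint in (\ref{gn}) turns out to be optimal for $k\geq3$ only when $\nu\geq k$. The dependence on $\tau$ disappears altogether. For $\nu\leq1$ we have $j_k=\lfloor k/2\rfloor$, which gives the following.

\begin{corollary}
For a Euclidean or Lorentzian form on $\C^n$, $n\geq2$, the rank of $A\|z\|_\star^2\neq0$ lies in one of the intervals
$$\Big[kn-\binom k2-\Big\lfloor\frac{k^2}4\Big\rfloor,\ kn\Big],\qquad k\geq1,$$
that is, in $\{n\}\cup[2n-2,2n]\cup[3n-5,3n]\cup[4n-10,4n]\cup\cdots$. Both endpoints of every gap between these intervals are attained.
\end{corollary}

\noindent\textbf{Remark.} We do not list every integer that occurs as a rank, and the intervals can have holes. However, Proposition~\ref{inside} shows that all but the lowest $O(k^{3/2})$ values of the $k$-th interval occur, and that the largest integer which is not a rank is $k_0m+O(m^{5/4})$ as $m\to\infty$.

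\medskip
Inequality (\ref{mono}) also leads to the asymptotically optimal form of the weak SOS Conjecture.

\begin{theorem}\label{weak}
For $n\geq2$, let $\rho(n)$ be the least rank of $A\|z\|^2$ among all Hermitian polynomials $A$ on $\C^n$ such that $A\|z\|^2$ is a sum of squares and $A$ is not. There is an absolute constant $C$ such that
$$\tfrac32n^{5/3}-Cn^{14/9}\leq\rho(n)\leq\tfrac32n^{5/3}+Cn^{4/3}.$$
\end{theorem}

The bound conjectured in~\cite{Eb} and proved in~\cite{WYZ} is asymptotic to $\sqrt2\,n^{3/2}$. Our proof is independent of~\cite{WYZ}, but it supersedes that bound only for large $n$.

\section{Orthogonality and multipliers of large rank}

After a linear change of coordinates and possibly a change of sign, we have $r\geq s=\nu$ and $\|z\|_\star^2=\sum_{i=1}^m\eta_i|z_i|^2$, where $\eta_i=1$ for $i\leq r$ and $\eta_i=-1$ for $i>r$. Replacing $A$ by $|z_0|^{2d}A(z/z_0,\bar z/\bar z_0)$ for large $d$ does not change the coefficient matrices of $A$ and $A\|z\|_\star^2$. It only adds a zero eigenvalue to the form. In proving bounds we may therefore assume that $A$ is bihomogeneous of bidegree $(d,d)$ with $d\geq1$.

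In this section we replace $\bar z$ by an independent variable $w$. Let $E,E'$ be finite dimensional complex vector spaces. The rank of a polynomial $P(z,w)$ on $E\times E'$ is the rank of its coefficient matrix. It equals the dimension of the \textit{column space} $\spn\{P(\cdot,w):w\in E'\}$, the dimension of the \textit{row space} $\spn\{P(z,\cdot):z\in E\}$, and the largest size of an invertible matrix $(P(z^i,w^j))$. It does not increase under restriction to subspaces or under limits. By a \textit{form} on $E$ we mean a homogeneous polynomial, and \textit{general} means outside a proper algebraic subset.

We begin with a version of the classical fact that maps sending lines to lines are linear.

\begin{lemma}\label{lines}
Let $V$ be a space of forms of the same degree on $E$, with $\dim V\geq3$. Suppose that for a general pair $(a,b)\in E^2$ the restriction of $V$ to $\spn(a,b)$ has dimension at most $2$. Then $V=gL$ for a form $g$ and a subspace $L\subset E^*$.
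\end{lemma}
\begin{proof}
Let $V_a=\{f\in V:f(a)=0\}$. For a general pair $(a,b)$, the evaluations at $a$ and $b$ are independent on $V$. Hence every $f\in V_a\cap V_b$ vanishes on $\spn(a,b)$, and in particular $df_a(b)=0$.

Fix a general $a$. For general $b$, the functional $f\mapsto df_a(b)$ on $V_a$ is therefore a multiple of $f\mapsto f(b)$. So the rational function $df_a/f$ is the same for all $f\in V_a\setminus\{0\}$. It is not zero: for independent $f_1,f_2\in V$ we have $d(f_1/f_2)_a\neq0$, and we may take $f=f_2(a)f_1-f_1(a)f_2$. Thus $f=g_a\,df_a$ for all $f\in V_a$, with a rational function $g_a$. The denominator of $g_a$ divides all the linear forms $df_a$, and these span a space of dimension $\dim V_a\geq2$. So $g_a$ is a polynomial.

Now take a general pair $(a,b)$, so that $g_a(b)\neq0$, and a non-zero $f\in V_a\cap V_b$. Then $g_a\,df_a=g_b\,df_b$. By Euler's identity the linear form $df_b$ vanishes at $b$, so it does not divide $g_a$. Hence it is proportional to $df_a$, and $g_b$ is proportional to $g_a$. Since $V=V_a+V_b$, the lemma follows.
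\end{proof}

Let $Q$ be a bilinear form of rank $m\geq2$ on $E\times E'$. It is an irreducible polynomial, so
$$X=\{(a,b):Q(a,b)=0,\ Q(a,\cdot)\neq0,\ Q(\cdot,b)\neq0\}$$
is irreducible and dense in $\{Q=0\}$. For $(a,b)\in X$ there are linear coordinates in which $a$ and $b$ are the first basis vectors and
\begin{equation}\label{coord}
Q=z_1w_m+z_mw_1+\sum_{1<i<m}z_iw_i.
\end{equation}
The next lemma is known, see D'Angelo-Lebl~\cite{DL} and Al Helal-Lebl~\cite{AL}. We include the short proof by weighted scaling, as in~\cite{AL}.

\begin{lemma}\label{power}
If $P\neq0$ is bihomogeneous and divisible by $Q^\mu$, then $\rk P\geq\binom{m+\mu-1}\mu$.
\end{lemma}
\begin{proof}
We may assume that $P=BQ^\mu$ with $Q\nmid B$. Choose $(a,b)\in X$ with $B(a,b)\neq0$ and use (\ref{coord}). Keep $z_1,w_1$ fixed, multiply $z_m,w_m$ by $t^2$, and multiply all other coordinates by $t$. As $t\to0$, the resulting polynomial divided by $t^{2\mu}$ tends to $B(a,b)Q^\mu$ times a monomial. This limit has rank $\binom{m+\mu-1}\mu$.
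\end{proof}

We can now prove (\ref{mono}). The inductive step uses the fact, central to~\cite{GN}, that orthogonality forces hyperplanes to be mapped into hyperplanes. It may be viewed as an algebraic analogue of the passage to the CR Gauss equation in~\cite{Eb}.

\begin{theorem}\label{large}
Let $Q$ be a bilinear form of rank $m\geq2$ and let $A$ be a bihomogeneous polynomial on $E\times E'$ of rank at least $k\geq1$. Then $\rk(AQ)\geq k(m-k+1)$.
\end{theorem}
\begin{proof}
Write $P=AQ$ and $R=\rk P$. The bound is trivial for $k>m$ and is unchanged by $k\mapsto m+1-k$, so we may assume $2k\leq m+1$. We use induction on $k$. Lemma~\ref{power} gives $R\geq m$, which is the case $k=1$. If $Q\mid A$, it gives $R\geq\binom{m+1}2\geq(m+1)^2/4$, which suffices. So let $k\geq2$ and $Q\nmid A$. Either $(m,k)=(3,2)$ or $k\leq m-2$.

\textbf{Case I:} $(m,k)=(3,2)$. Suppose $R=3$, and let $U$ be the column space of $P$. The triples $(a,b,w)$ with $Q(\cdot,w)\neq0$ and $Q(a,w)=Q(b,w)=0$ form an irreducible variety, which projects onto $E^2$ because $m=3$. So for general $(a,b)$ there is such a $w$ with $A(\cdot,w)\neq0$. Then $P(\cdot,w)$ is a non-zero element of $U$ vanishing on $\spn(a,b)$. By Lemma~\ref{lines}, $P=g(z)\ell(z,w)$ with $\ell$ linear in $z$. The irreducible polynomial $Q$ must divide $\ell$, and the quotient depends only on $w$. Thus $\rk A=1$, a contradiction. Hence $R\geq4$.

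\textbf{Case II:} $k\leq m-2$. For $(a,b)\in X$ consider the hyperplanes
$$H=\{z:Q(z,b)=0\}\ni a,\qquad H'=\{w:Q(a,w)=0\}\ni b.$$
We claim that $A'=A|_{H\times H'}$ has rank at least $k$ for general $(a,b)\in X$. The condition is Zariski open, so one example is enough. Choose $z^1,\ldots,z^k$ and $w^1,\ldots,w^k$ with $\det(A(z^i,w^j))\neq0$. As $k<m$, there is $b$ with $Q(\cdot,b)\neq0$ and all $Q(z^i,b)=0$. As $k+1<m$, there is $a$ with $Q(a,\cdot)\neq0$, $Q(a,b)=0$ and all $Q(a,w^j)=0$. This proves the claim. Since $Q\nmid A$, we may also assume that $A(a,b)\neq0$, and after scaling that $A(a,b)=1$.

Write $P=\Phi(z)\cdot\Psi(w)$ with polynomial maps $\Phi,\Psi$ into $\C^R$. The vectors $\Phi(a)$ and $\Psi(b)$ are non-zero, because $P(a,\cdot)$ and $P(\cdot,b)$ are. We have $\Phi(H)\subset\Psi(b)^\perp$ and $\Psi(H')\subset\Phi(a)^\perp$. The pairing between these two hyperplanes of $\C^R$ has $\Phi(a)$ in its kernel. Therefore
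$$\rk(A'Q')\leq R-2,$$
where $Q'=Q|_{H\times H'}$. By (\ref{coord}), $Q'$ has rank $m-2$.

Put $A_0=A'(z,b)A'(a,w)$ and $A_1=A'-A_0$. Then $\rk A_1\geq k-1$ and $\rk(A_0Q')=m-2$. Both $A_1(a,\cdot)$ and $Q'(a,\cdot)$ are zero, so the column space of $A_1Q'$ consists of forms vanishing to second order at $a$. Every non-zero element of the column space of $A_0Q'$ is $A'(z,b)$ times a linear form, and so vanishes at $a$ to order at most one. Hence the two column spaces meet only in $0$. The same holds for the row spaces, so the ranks add. By the induction hypothesis,
$$R\geq2+(m-2)+\rk(A_1Q')\geq m+(k-1)(m-k)=k(m-k+1).\qedhere$$
\end{proof}

\section{Linear syzygies and the Generalized SOS problem}

Let $V$ be a space of forms of the same degree on $E$. The kernel $\Syz(V)$ of the multiplication map on $V\otimes E^*$ is the space of \textit{linear syzygies} of $V$. We also regard its elements as the linear maps $M:E\to V$ satisfying
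\begin{equation}\label{syz}
(Mz)(z)=0\quad\text{for all }z\in E.
\end{equation}
If $V=gL$ with $L\subset E^*$, then $\Syz(V)$ is the span $g\Lambda^2L$ of the tensors $g\ell\otimes\ell'-g\ell'\otimes\ell$ with $\ell,\ell'\in L$.

Let $A=\sum_{i=1}^k\epsilon_i|f_i|^2$ be bihomogeneous of rank $k$, with $\epsilon_i=\pm1$. Put
$$V=\spn(f_1,\ldots,f_k),\quad Y=\spn(z_1,\ldots,z_m),\quad K=\Syz(V)\cap(V\otimes Y).$$
Let $h_1$ and $h_2$ be the Hermitian forms on $V$ and $Y$ whose Gram matrices in these bases are $\operatorname{diag}(\epsilon_i)$ and $\operatorname{diag}(\eta_j)$. Then $h=h_1\otimes h_2$ is non-degenerate on $V\otimes Y$. The following identity makes exact a rank inequality used in~\cite{Ga}.

\begin{lemma}\label{formula}
The rank of $A\|z\|_\star^2$ is $R=km-2\dim K+\rk(h|_K)$.
\end{lemma}
\begin{proof}
For $a\in E$ put $\xi(a)=\sum_{i,j}\epsilon_i\eta_j\overline{f_i(a)a_j}\,f_i\otimes z_j$. Then $h(M,\xi(a))=(Ma)(a)$ for $M\in V\otimes Y$, so the vectors $\xi(a)$ span $K^\perp$. Moreover, $h(\xi(b),\xi(a))$ is the polarization of $A\|z\|_\star^2$ at $(a,\bar b)$. Hence $R=\rk(h|_{K^\perp})=\dim K^\perp-\dim(K\cap K^\perp)$. Finally, $\dim K^\perp=km-\dim K$ and $\dim(K\cap K^\perp)=\dim K-\rk(h|_K)$.
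\end{proof}

\begin{proposition}\label{count}
Let $V$ be a space of forms of the same degree with $\dim V=k\geq1$. Let $Y\subset E^*$ and $K\subset\Syz(V)\cap(V\otimes Y)$ be subspaces. Then there are a form $g\neq0$ and a subspace $L\subset Y$, of some dimension $l\geq0$, such that $gL\subset V$ and
$$4\dim K\leq k^2+l(l-2).$$
\end{proposition}
\begin{proof}
Let $e=e(K)$ be the maximum of $\dim Kz$ over $z\in E$. By (\ref{syz}), the forms in $Kz$ vanish at $z$. Hence $e(K)<\dim W$ for every non-zero subspace $W\subset V$ containing all the $Kz$. In particular $e+1\leq k$. We prove the inequality with $e+1$ in place of $k$, by induction on $e$.

Suppose $\dim Ka=e$ and put $K_a=\{M\in K:Ma=0\}$, so that $\dim K=e+\dim K_a$. A standard argument on spaces of matrices of bounded rank (cf.~\cite{Fl}) gives
\begin{equation}\label{flanders}
K_ab\subset Ka\quad\text{for all }b\in E.
\end{equation}
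Indeed, choose $M_1,\ldots,M_e\in K$ such that the $M_ia$ form a basis of $Ka$. For small $t\neq0$ the $M_i(a+tb)$ form a basis of $K(a+tb)$. For $M\in K_a$ this space contains $Mb=t^{-1}M(a+tb)$. Now let $t\to0$.

If $e\leq1$, then $K_a=0$ by (\ref{flanders}), and we can take $L=0$. Let $e\geq2$. By (\ref{flanders}) we have $e(K_a)\leq e-1$. If $e(K_a)\leq e-2$ for some $a$ as above, the induction hypothesis for $K_a$ gives $g$ and $L$ with
$$4\dim K\leq4e+(e-1)^2+l(l-2)=(e+1)^2+l(l-2).$$

Otherwise $\dim K_ab=e-1$ for a general pair $(a,b)$. We have $K_ab\subset Ka\cap Kb$. Also $Ka\neq Kb$, since the forms in $Ka$ do not all vanish at a general $b$. Hence $\dim(Ka\cap Kb)=e-1$. Fix one general pair and let $W=Ka+Kb$, which has dimension $e+1\geq3$. For general $c$, the subspaces $Kc\cap Ka$ and $Kc\cap Kb$ are hyperplanes in $Kc$. They are distinct, for otherwise $Kc$ would contain the non-zero space $Ka\cap Kb$, whose elements do not all vanish at $c$. Thus $Kc\subset W$ for general $c$, and hence for all $c$.

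For any general pair $(a,b)$, the space $K_ab$ has codimension $2$ in $W$. Its elements $Mb=M(b+ta)$ vanish at $b+ta$ for all $t$, hence on $\spn(a,b)$. By Lemma~\ref{lines}, $W=gL_0$ with $L_0\subset E^*$. So $K\subset g\Lambda^2L_0$. A skew-symmetric tensor in $L_0\otimes Y$ lies in $\Lambda^2L$, where $L=L_0\cap Y$. Therefore $4\dim K\leq4\binom l2=l^2+l(l-2)$, and $l\leq e+1$.
\end{proof}

We next compute $h$ on the syzygies $g\Lambda^2L$. For an endomorphism $T$ of $\C^l$, define an endomorphism $D_T$ of $\Lambda^2\C^l$ by
$$D_T(x\wedge y)=Tx\wedge y+x\wedge Ty.$$
Let $\ell_1,\ldots,\ell_l$ be a basis of $L\subset Y$, where $gL\subset V$. Let $H_1$ be the Gram matrix of $h_1$ on the $g\ell_i$ and $H_2$ that of $h_2$ on the $\ell_i$. Expanding, we see that the Gram matrix of $h$ on the tensors $g\ell_i\otimes\ell_j-g\ell_j\otimes\ell_i$, $i<j$, is the matrix of the map $x\wedge y\mapsto H_1x\wedge H_2y+H_2x\wedge H_1y$. If $H_1$ is invertible, it follows that
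\begin{equation}\label{gram}
\rk(h|_{g\Lambda^2L})=\rk D_T,\qquad T=H_1^{-1}H_2.
\end{equation}

\begin{lemma}\label{wedge}
If $T$ is an endomorphism of $\C^l$ with $\rk T\geq j$, where $0\leq2j\leq l$, then $\rk D_T\geq j(l-1-j)$.
\end{lemma}
\begin{proof}
Let $\gamma$ be the largest dimension of an eigenspace of $T$.

Suppose first that $\gamma>l-j$. Then $T$ has an eigenvalue $\lambda\neq0$ of algebraic multiplicity $u>l/2$. The eigenvalues of $D_T$ are the sums of pairs of eigenvalues of $T$. A pair with sum zero contains one of the $l-u$ eigenvalues different from $\lambda$, and each of these lies in at most $u$ such pairs. Hence
$$\rk D_T\geq\binom l2-\Big\lfloor\frac{l^2}4\Big\rfloor=\Big\lfloor\frac{(l-1)^2}4\Big\rfloor\geq j(l-1-j).$$

Now let $\gamma\leq l-j$. By the rational canonical form, $\C^l=C_1\oplus\cdots\oplus C_\gamma$, where $C_i$ is a cyclic subspace with generator $x_i$ and the dimensions of the $C_i$ are non-increasing. The space $F_i=C_1\oplus\cdots\oplus C_i$ has dimension at least $2i$ if $\dim C_i\geq2$, and has dimension $l-\gamma+i\geq i+j$ if $\dim C_i=1$. Put $F_0=0$.

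The corank of $D_T$ is the dimension of the space $\Omega$ of alternating bilinear forms $\omega$ with $\omega(Tx,y)+\omega(x,Ty)=0$. The kernel of such a form is $T$-invariant. Let $\Omega_i\subset\Omega$ consist of the forms whose kernel contains $F_i$. On $\Omega_i$, the map $\omega\mapsto\omega(x_{i+1},\cdot)$ has kernel $\Omega_{i+1}$, and its values annihilate $F_i\oplus\C x_{i+1}$. Therefore
$$\dim\Omega\leq\sum_{i=0}^{l-j-1}\big(l-1-i-\min(i,j)\big)=\binom l2-j(l-1-j),$$
where the terms added for $i\geq\gamma$ are non-negative.
\end{proof}

These statements combine to give the key estimate for a multiplier of given rank.

\begin{theorem}\label{fixed}
If $A$ has rank $k\geq1$, then $km-\delta_k\leq\rk(A\|z\|_\star^2)\leq km$.
\end{theorem}
\begin{proof}
The upper bound and the case $k=1$ are clear. Let $k\geq2$ and $j=j_k$. By Lemma~\ref{formula}, we have to show that
$$\Delta:=k(k-1)-2\dim K+\rk(h|_K)\geq j(k-1-j).$$
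Take $g$ and $L$ from Proposition~\ref{count} and put $c=k-l$. Then
\begin{equation}\label{theta}
k(k-1)-2\dim K\geq\theta(c):=c(k-1)-c^2/2.
\end{equation}

\textbf{Case I:} $c\geq j$. The function $\theta$ is concave, and both $\theta(j)$ and $\theta(k)=k(k-2)/2$ are at least $j(k-1-j)$. So (\ref{theta}) already gives the result.

\textbf{Case II:} $c<j$. Then $1\leq j\leq k-\nu$ and $2j\leq k$. Since $gL$ has codimension $c$ in $V$, the rank of $h_1|_{gL}$ is at least $k-2c$. The radical of $h_2|_L$ is totally isotropic in $Y$, so the rank of $h_2|_L$ is at least $l-\nu\geq j-c$. Note that $2(j-c)\leq k-2c$.

Among the subspaces $L'\subset L$ of dimension $k-2c$, there is thus one on which $h_1|_{gL'}$ is non-degenerate, and there is one with $\rk(h_2|_{L'})\geq j-c$. Each condition fails only on a proper real algebraic subset of the Grassmannian, so some $L'$ satisfies both. As $g\Lambda^2L'\subset K$, it follows from (\ref{gram}) and Lemma~\ref{wedge} that $\rk(h|_K)\geq(j-c)(k-1-j-c)$. Hence
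$$\Delta\geq\theta(c)+(j-c)(k-1-j-c)=j(k-1-j)+c^2/2.\qedhere$$
\end{proof}

\begin{proposition}\label{examples}
For $1\leq k\leq r$, each of $km-\delta_k$, $km-\binom k2$ and $km$ is the rank of $A\|z\|_\star^2$ for a bihomogeneous $A$ of rank $k$.
\end{proposition}
\begin{proof}
For $A=\sum_{i=0}^{k-1}|z_1^{2i}z_2^{2(k-1-i)}|^2$ we have $K=0$, so $R=km$. In the other examples $V$ is a subspace of $Y$. Then $K=\Lambda^2V$, and Lemma~\ref{formula} and (\ref{gram}) give
$$R=km-k(k-1)+\rk D_T.$$
For $A=\sum_{i\leq k}|z_i|^2$ we have $T=I$, so $R=km-\binom k2$. It remains to find $A$ with $\rk D_T=j(k-1-j)$, where $j=j_k$.

If $j=\lfloor k/2\rfloor$, take
$$A=|z_1|^2+\cdots+|z_j|^2-|z_{j+1}|^2-\cdots-|z_k|^2.$$
Then $T$ is diagonal with $j$ entries $1$ and $k-j$ entries $-1$. So $\rk D_T=\binom k2-j(k-j)=j(k-1-j)$.

Otherwise $k-j=\min(k,\nu)$ and $2j<k$. Put $\ell_i=z_i+z_{r+i}$ for $i\leq k-j$ and $\ell_i=z_i$ for $k-j<i\leq k$, and take
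$$A=\sum_{i=1}^k\ell_i\,\overline{\ell_{k+1-i}}.$$
Then $H_1$ is the antidiagonal permutation matrix and $H_2=\operatorname{diag}(0_{k-j},I_j)$. So $T$ has rank $j$ and $T^2=0$. Choose a basis $x_1,\ldots,x_j$, $Tx_1,\ldots,Tx_j$, $y_1,\ldots,y_{k-2j}$ with $Ty_i=0$. The image of $D_T$ has a basis consisting of the elements
$$Tx_i\wedge x_{i'}+x_i\wedge Tx_{i'}\ \ (i<i'),\qquad Tx_i\wedge Tx_{i'}\ \ (i<i'),\qquad Tx_i\wedge y_{i'}.$$
Their number is $j(j-1)+j(k-2j)=j(k-1-j)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Put $q=k_0+1$, so that $m\geq\delta_q+2$. If $k\leq q$, the bounds follow from Theorem~\ref{fixed}. Let $k>q$. By (\ref{delta}) and $\lfloor q^2/4\rfloor\geq q-1$, we have
$$m+\delta_q\geq2\delta_q+2\geq q(q+1).$$
Theorem~\ref{large}, applied with $q+1$, now gives
$$R\geq(q+1)(m-q)=qm+m-q(q+1)\geq qm-\delta_q.$$
Finally, (\ref{delta}) gives $m\geq\delta_q+2\geq2q$. Hence $q\leq r$, and the last assertion follows from Proposition~\ref{examples}.
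\end{proof}

We end this section with the values inside the intervals. Let $\mathcal R$ be the set of ranks of $A\|z\|_\star^2$ as $A\neq0$ varies.

\begin{proposition}\label{inside}
(i) There is an absolute constant $C$ such that, for $k\leq r$, every integer in $[km-\delta_k+Ck^{3/2},km]$ lies in $\mathcal R$. As $m\to\infty$, the largest integer not in $\mathcal R$ is $k_0m+O(m^{5/4})$.

(ii) If $4\leq k\leq\min(\nu,k_0)$, then $km-\delta_k+i\notin\mathcal R$ for $1\leq i\leq k-3$.
\end{proposition}
\begin{proof}
(i) The set $\mathcal R$ is closed under addition, as one sees from $A_1+|z_1|^{2N}A_2$ with $N$ large. Let $i=\lceil6\sqrt k\rceil+3$. By enlarging $C$ we may assume that $k>i$. Given $0\leq D\leq\delta_{k-i}$, choose the largest $u$ with $\delta_u\leq D$. Then $u\leq k-i$ and $D-\delta_u<2k$. By Gauss's theorem on sums of three triangular numbers,
$$D-\delta_u=\binom{u_1}2+\binom{u_2}2+\binom{u_3}2,\qquad1\leq u_1,u_2,u_3\leq2\sqrt k+1.$$
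Since $u+u_1+u_2+u_3\leq k$ and $m\in\mathcal R$, Proposition~\ref{examples} gives $km-D\in\mathcal R$. As $\delta_k-\delta_{k-i}\leq2ki$, the first assertion follows.

By (\ref{delta}), $k_0$ has order $\sqrt m$, and $\delta_k-Ck^{3/2}\geq m$ for some $k=k_0+O(m^{1/4})$. For large $m$ we have $k\leq r$, so $\mathcal R$ contains $m$ consecutive integers ending at $km$, and hence all larger integers. On the other hand, $k_0m+1\notin\mathcal R$.

(ii) Here $\delta_k=k(k-1)$. By Theorem~\ref{main}, such a value could only come from an $A$ of rank $k$, and then $i=\Delta$ in the proof of Theorem~\ref{fixed}. If $c\geq1$, then $\Delta\geq\min(\theta(1),\theta(k))>k-3$. If $c=0$, then $\Delta=\rk D_T$, which is $0$ or at least $k-2$ by Lemma~\ref{wedge}.
\end{proof}

\section{Linear syzygies and the weak SOS problem}

For the lower bound in Theorem~\ref{weak}, Theorem~\ref{large} leaves us with the task of showing that $A$ has large rank. For $\phi\in V^*$ and $K\subset\Syz(V)$, write $\phi K=\{\phi\circ M:M\in K\}\subset E^*$. We will bound $\dim\phi K$ in terms of $\dim V$ alone.

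Let $W$ be a space of forms of the same positive degree on $E$, and let $\ev:E\to W^*$ be the evaluation map. Put $dW_a=\{df_a:f\in W\}$ and $J(W)=\max_a\dim dW_a$. Thus $J(W)$ is the maximal rank of the differential of $\ev$.

\begin{lemma}\label{jac}
(i) There is a subspace $\Lambda\subset E$ of dimension $J(W)$ such that restriction to $\Lambda$ is injective on $W$.

(ii) There are points $a_1,a_2,\ldots$ in $E$ such that the spaces
$$W_0=W,\qquad W_i=\{f\in W:df_{a_1}=\cdots=df_{a_i}=0\}$$
satisfy $\dim W_i-\dim W_{i+1}=J(W_i)$ and $J(W_i)\leq(\dim W)/(i+1)$.
\end{lemma}
\begin{proof}
(i) We may assume $W\neq0$. At a general point $a$, the differential of $\ev$ has rank $J(W)$, and by Euler's identity it is non-zero on the vector $a$. So it is injective on a subspace $\Lambda\ni a$ of dimension $J(W)$. By the constant rank theorem, $\ev(\Lambda)$ contains the image of a neighborhood of $a$ in $E$. Hence an element of $W$ vanishing on $\Lambda$ is zero.

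(ii) Choose $a_{i+1}$ to be a point where the maximum defining $J(W_i)$ is attained. The numbers $J(W_i)$ are non-increasing, and their sum is at most $\dim W$.
\end{proof}

\begin{proposition}\label{contraction}
Let $V$ be a $k$-dimensional space of forms of the same positive degree and let $K=\Syz(V)$. Then for every $\phi\in V^*$,
$$\dim\phi K\leq(2k/3)^{3/2}+9k^{4/3}.$$
\end{proposition}
\begin{proof}
The function $\dim\phi K$ takes its maximum on a dense subset of $V^*$. So it suffices to treat all $\phi$ in some non-empty open set. We construct such a set by a tangent space computation, as in Terracini's lemma.

Let $t=\lceil k^{1/3}\rceil$ and $u=\lceil k^{2/3}\rceil$. Apply Lemma~\ref{jac}(ii) to $V$, obtaining points $a_i$ and spaces $V_i$. Put
$$U=V_t,\qquad p=\min_{i\geq0}\big(i+J(V_{t+i})\big).$$
Then $J(U)\leq k^{2/3}$. Since $J(V_{t+i})\geq p-i$ for all $i$, we also have
\begin{equation}\label{dimU}
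k\geq\dim U\geq p^2/2.
\end{equation}
Fix an $i$ at which the minimum is attained. By Lemma~\ref{jac}(i), $V_{t+i}$ restricts injectively to a subspace $\Lambda$ of dimension $p-i$. Now apply part (ii) and then part (i) of the lemma to $V_{t+i}|_\Lambda$. We obtain points $b_1,\ldots,b_u\in\Lambda$ and a subspace $\Lambda'\subset\Lambda$ with $\dim\Lambda'\leq k^{1/3}$, such that the only $f\in V$ satisfying
$$df_{a_1}=\cdots=df_{a_{t+i}}=0,\qquad d(f|_\Lambda)_{b_1}=\cdots=d(f|_\Lambda)_{b_u}=0,\qquad f|_{\Lambda'}=0$$
is $f=0$. Let $\Gamma\subset V^*$ be the span of $\ev(\Lambda')$. The last statement says that the map
$$E^{t+i}\times\Lambda^u\times\Gamma\to V^*,\qquad(x_1,\ldots,x_{t+i+u},\psi)\mapsto\phi=\sum_\mu\ev(x_\mu)+\psi$$
has surjective differential at $(a_1,\ldots,a_{t+i},b_1,\ldots,b_u,0)$. So its image contains an open set, and we may assume that $\phi$ is of this form.

The points $x_\mu$ span a subspace $\Pi$ of dimension at most $(t+i)+(p-i)=t+p$. Let
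$$K'=\{M\in K:M\Pi\subset U,\ M\Lambda'=0\}.$$
By (\ref{dimU}), the codimension of $K'$ in $K$ is at most
$$(t+p)(k-\dim U)+k\dim\Lambda'\leq p(k-p^2/2)+tk+k^{4/3}.$$
Differentiating (\ref{syz}) at a point $x$ gives $\ev(x)\circ M=-d(Mx)_x$. For $M\in K'$, it follows that $\psi\circ M=0$ and $\ev(x_\mu)\circ M\in dU_{x_\mu}$. Hence $\dim\phi K'\leq(t+p+u)k^{2/3}$, and so
$$\dim\phi K\leq p(k-p^2/2)+tk+k^{4/3}+(t+p+u)k^{2/3}.$$
The first term is at most $(2k/3)^{3/2}$, its value at $p=\sqrt{2k/3}$. The remaining terms add up to at most $9k^{4/3}$, because $t\leq2k^{1/3}$, $u\leq2k^{2/3}$ and $p\leq\sqrt{2k}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{weak}]
Suppose that $A\|z\|^2$ is a sum of squares of rank $R$ and that $A$ is not a sum of squares. After homogenizing, write $A=\sum|f_i|^2-\sum|g_i|^2$, where the $f_i$ and $g_i$ together form a basis of a space $V$ of dimension $k=\rk A$. There is at least one $g_i$.

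Each of $z_1g_1,\ldots,z_ng_1$ lies in the span of the products $z_jf_i$. This is well known (see~\cite{GH,WYZ}): if a functional $\lambda$ annihilates all the $z_jf_i$, then applying $\lambda\otimes\bar\lambda$ to the sum of squares $A\|z\|^2$ gives $-\sum|\lambda(z_jg_i)|^2\geq0$. Take $\phi\in V^*$ with $\phi(g_1)=1$ and all $\phi(f_i)=0$. Then $\phi\Syz(V)$ contains $z_1,\ldots,z_n$. By Proposition~\ref{contraction},
$$n\leq(2k/3)^{3/2}+9k^{4/3},$$
and hence $k\geq\frac32n^{2/3}-O(n^{5/9})$. Apply Theorem~\ref{large} with $m=n$ and with the integer $\min(k,\lfloor\frac32n^{2/3}\rfloor)$. This gives $R\geq\frac32n^{5/3}-O(n^{14/9})$.

For the upper bound we use an ideal modelled on McCullough's ideals with few generators and large projective dimension~\cite{Mc}. Let $p=\lceil n^{1/3}\rceil\geq2$. Call the first $p$ coordinates $x_1,\ldots,x_p$. Divide the others into $\lceil n/p\rceil-1$ groups $y_{\alpha1},y_{\alpha2},\ldots$, each of size at most $p$. Let $f_1,\ldots,f_N$ be the quadrics
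$$x_ix_j\ \ (i<j),\qquad x_i^2-x_1^2\ \ (i\geq2),\qquad\sum_ix_iy_{\alpha i}\ \ (\text{one for each }\alpha).$$
Then $N\leq\binom{p+1}2+n/p=\frac32n^{2/3}+O(n^{1/3})$, and $f_1,\ldots,f_N,x_1^2$ are linearly independent. Modulo the ideal $(f_1,\ldots,f_N)$ we have
$$x_1^2x_i\equiv0\ \ (i\geq2),\qquad x_1^3\equiv x_1x_2^2\equiv0,\qquad x_1^2y_{\alpha i}\equiv x_i^2y_{\alpha i}\equiv x_i\sum_jx_jy_{\alpha j}\equiv0.$$
So the product of $x_1^2$ with any coordinate lies in the span $W$ of the cubics $z_jf_i$. Put
$$A=|f_1|^2+\cdots+|f_N|^2-\varepsilon|x_1|^4,\qquad\varepsilon>0.$$
Then $A$ has a negative square, so it is not a sum of squares. In a basis of $W$, the coefficient matrix of $A\|z\|^2$ is positive definite for $\varepsilon=0$, and hence for small $\varepsilon$. Thus $A\|z\|^2$ is a sum of squares of rank $\dim W\leq nN\leq\frac32n^{5/3}+O(n^{4/3})$.
\end{proof}

\end{document}
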